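\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bn}{{\bf n}}
\newcommand{\lead}{\mathop{\rm lead}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Monomial bases for $M(p,p')$]
{Monomial bases for all modules of the Virasoro minimal series
$M(p,p')$ with $3\le p<p'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all coprime $3\le p<p'$, we give a basis of every irreducible Virasoro
module $M_{r,s}$ in the $(p,p')$-minimal series, consisting of monomials in
the Fourier components of the $(2,1)$-primary field. The monomials act on a
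highest weight vector $\ket{b,s}$, and are selected by explicit quadratic,
cubic and initial conditions. They always span, and they are linearly
independent if and only if $0\le s-b\le p'-p$. The case $b=s=1$ is a conjecture
of Feigin, Jimbo, Miwa, Mukhin and Takeyama.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about bases of the irreducible Virasoro modules $M_{r,s}$
($1\le r\le p-1$, $1\le s\le p'-1$) of the $(p,p')$-minimal series which are
created by the $(2,1)$-primary field. The field exists for $p\ge3$. Its Fourier
components $\phi^\pm_{-n}$ map $M_{r,s}$ to $M_{r\pm1,s}$ and raise the degree
by $n$. Fixing $s$ and a highest weight vector $\ket{b,s}$, we look for a basis of
$\oplus_rM_{r,s}$ among the monomials
\begin{equation}\label{MON}
\phi^{\epsilon_L}_{-n_L}\cdots\phi^{\epsilon_1}_{-n_1}\ket{b,s}.
\end{equation}
A monomial passes through the modules $M_{r_i,s}$, where $r_0=b$ and
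$r_i=r_{i-1}+\epsilon_i$. The sequence $(r_i)$ is its path. Put $t=p'/p$.

For $1<t<2$, the problem was solved by Feigin, Jimbo, Miwa, Mukhin and Takeyama
\cite{FJMMT1}, with $b$ chosen to minimize the conformal dimension
$\Delta_{b,s}$. Apart from the lower bound on $n_1$, their basis is defined by
gap conditions
\begin{equation}\label{GAP2}
n_{i+1}-n_i\ge w(r_{i-1},r_i,r_{i+1}).
\end{equation}
For $t>2$ these conditions leave too many monomials. In \cite{FJMMT2} the same
authors added the rule
\begin{equation}\label{GAP3}
n_{i+2}-n_i\ge1\quad\hbox{whenever }r_{i-1}=r_{i+1}\hbox{ and }r_i=r_{i+2},
\end{equation}
and conjectured that one gets a basis for $b=s=1$ and all $t>1$. They proved
that the characters agree, and they settled the case $p=3$ with the help of
\cite{FJM}. Also for $p=3$, Jacob and Mathieu \cite{JM} proposed a basis for
$1\le s\le[p'/3]+1$, with an extra lower bound on $n_2$, and supported it by
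computing its character. We know of no earlier proof of the conjecture for
$p\ge4$, $t>2$, and of no proposal in that range for general $s$.

We prove the conjecture and extend it to all $s$. One more condition is needed.
If the $i$-th step is the first step of the path with $\epsilon_i=+$, or the
first with $\epsilon_i=-$, we require
\begin{equation}\label{INIT}
n_i+(i-1)\Bigl(\frac t2-1\Bigr)\ge\Delta_{b+\epsilon_i,s}-\Delta_{b,s}.
\end{equation}
Our main result, Theorem \ref{MAIN}, states that the monomials satisfying
\eqref{GAP2}--\eqref{INIT} span $\oplus_rM_{r,s}$ for all $p,p',s,b$, and that
they form a basis if and only if
\begin{equation}\label{RANGE}
0\le s-b\le p'-p.
\end{equation}
When $p<p'$, the choice $b=\min(s,p-1)$ satisfies \eqref{RANGE}. Thus every
irreducible module of every minimal series with $3\le p<p'$ has such a basis.
The remaining series, with $p=2$, have no $(2,1)$-primary field, and are covered
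by the Virasoro monomial bases of Feigin and Frenkel \cite{FF}. Our basis is
compatible with the filtration by the length $L$, so we also obtain the graded
character of this filtration, a question raised in \cite{FFJMT}.

Let us explain where \eqref{GAP3} comes from. Instead of rewriting monomials, we
study the leading terms of matrix elements, in the spirit of \cite{FS}.
A matrix element of three fields along the path $(r,r+1,r,r+1)$ is a
Dotsenko--Fateev integral \cite{DF} in one variable $\zeta$, whose integrand
contains $\prod_i(\zeta-z_i)^{-t}$. If the corresponding matrix element of one
field is zero, an integration by parts replaces the exponent $-t$ by $-t+1$.
Integrals with the new exponent are combinations of explicit series with
distinct leading terms, and all these terms satisfy \eqref{GAP3}. The same
argument for two fields gives \eqref{GAP2} and \eqref{INIT}. A shift
$t\to t-1$ was seen earlier in \cite{FJMMT2}, both in the characters and in the
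proof for $p=3$.

For the linear independence we follow \cite{FJMMT1} and compare characters.
We record the upward and the downward steps of a monomial separately, and obtain
a restricted partition pair in the sense of Burge \cite{B}. Such pairs, with
other parameters and no bound on the number of parts, also occur in the AGT
description of minimal models tensored with a free boson \cite{AB,BF}.

Section 2 contains the analysis of matrix elements of two and three fields.
In Section 3 we deduce the spanning property, count the monomials, and
prove the theorem.

\section{Quadratic and cubic relations for the $(2,1)$-primary field}

\subsection{The field and its matrix elements}
Let $p\ge3$ and $p'\ge2$ be coprime. We do not assume $p<p'$ until
Section \ref{sec:pairs}. Set
\[
t=\frac{p'}p,\quad k=t-1,\quad
\Delta_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t},\quad
\Delta=\Delta_{2,1}=\frac{3t-2}4.
\]
The formula for $\Delta_{r,s}$ is used for all $r\in\Z$. We fix
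$1\le s\le p'-1$ and put
\[
X_r=\Delta_{r+1,s}-\Delta_{r,s}=\frac t4+\frac{rt-s}2,\qquad
Y_r=\Delta_{r-1,s}-\Delta_{r,s}=\frac t4-\frac{rt-s}2.
\]
Note that
\begin{equation}\label{NONINT}
X_r-Y_r=rt-s\notin\Z\qquad(1\le r\le p-1).
\end{equation}

For $1\le r\le p-1$, let $M_{r,s}$ be the irreducible Virasoro module with central
charge $13-6(t+1/t)$ and highest weight vector $\ket{r,s}$ of degree
$\Delta_{r,s}$. Its graded dual $M_{r,s}^*$ is an irreducible right module,
generated by a covector $\bra{r,s}$ with $\langle r,s|r,s\rangle=1$.

We use the following standard facts \cite{BPZ,DMS}. If $1\le r,r\pm1\le p-1$,
there is a field $\phi^\pm(z)=\sum_n\phi^\pm_{-n}z^{n-\Delta}$ from $M_{r,s}$ to
$M_{r\pm1,s}$, where $n\in X_r+\Z$ for $\phi^+$ and $n\in Y_r+\Z$ for $\phi^-$.
It satisfies
\begin{gather}
[L_n,\phi^\pm(z)]=z^n\bigl(z\partial+(n+1)\Delta\bigr)\phi^\pm(z),\label{PRIM}\\
\frac1t\partial^2\phi^\pm(z)=\sum_{n\le-2}z^{-n-2}L_n\phi^\pm(z)
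+\sum_{n\ge-1}z^{-n-2}\phi^\pm(z)L_n,\label{NULL}
\end{gather}
and is normalized by $\phi^+_{-X_r}\ket{r,s}=\ket{r+1,s}$,
$\phi^-_{-Y_r}\ket{r,s}=\ket{r-1,s}$. The isomorphism
$M_{r,s}\simeq M_{p-r,p'-s}$ exchanges $\phi^+$ with $\phi^-$ and $X$ with $Y$.
We call it the \emph{reflection}.

A \emph{path} is a sequence $(r_0,\dots,r_\ell)$ in $\{1,\dots,p-1\}$ with
$\epsilon_i=r_i-r_{i-1}=\pm1$. Given a path, $u\in M^*_{r_\ell,s}$ and
$v\in M_{r_0,s}$, set
\[
G(u,v)=\bra u\phi^{\epsilon_\ell}(z_\ell)\cdots\phi^{\epsilon_1}(z_1)\ket v.
\]
This is a finite sum of series, each of which is a monomial with rational
exponents times an element of $\C[[z_1/z_2,\dots,z_{\ell-1}/z_\ell]]$.
Accordingly, powers of $z_j-z_i$ with $i<j$ are always expanded in $z_i/z_j$.
To a monomial $\prod_iz_i^{n_i-\Delta}$ we attach the shifted exponents
\begin{equation}\label{XI}
\xi_i=n_i+(i-1)\Bigl(\frac t2-1\Bigr).
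\end{equation}
For a non-zero series $G$ of the above kind, $\lead G$ denotes the
lexicographically smallest $(\xi_1,\dots,\xi_\ell)$ that occurs in $G$.

Write $\partial_i=\partial/\partial z_i$. By \eqref{PRIM},
\begin{equation}\label{WARD}
G(uL_n,v)-G(u,L_nv)=\cL_nG(u,v),\qquad
\cL_n=\sum_{i=1}^\ell\bigl(z_i^{n+1}\partial_i+(n+1)\Delta z_i^n\bigr).
\end{equation}
By \eqref{NULL}, the series $G(\bra{r_\ell,s},\ket{r_0,s})$ is annihilated by the
operators
\begin{equation}\label{BPZ}
\frac1t\partial_i^2
-\sum_{j\ne i}\Bigl(\frac\Delta{(z_i-z_j)^2}+\frac1{z_i-z_j}\partial_j\Bigr)
-\frac{\Delta_{r_0,s}}{z_i^2}+\frac1{z_i}\sum_{j=1}^\ell\partial_j
\qquad(1\le i\le\ell).
\end{equation}

The next lemma isolates an induction used in \cite[Section 2]{FJMMT1}.

\begin{lem}\label{lem:ward}
For $u\in M_{r',s}^*$ and $v\in M_{r,s}$ there is a non-commutative polynomial
$\Pi_{u,v}$ with the following property. Let $g$ be any bilinear map from
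$M^*_{r',s}\times M_{r,s}$ to a vector space with operators $A_n$ $(n\in\Z)$,
such that $g(u'L_n,v')-g(u',L_nv')=A_ng(u',v')$ for all $u',v',n$. Then
\[
g(u,v)=\Pi_{u,v}(A)\,g(\bra{r',s},\ket{r,s}).
\]
If $v=\ket{r,s}$, only the $A_n$ with $n>0$ occur in $\Pi_{u,v}(A)$.
\end{lem}
\begin{proof}
We may take $u,v$ homogeneous, and use induction on the sum of their degrees.
If $\deg u>\Delta_{r',s}$, then $u$ is a sum of covectors $u'L_n$ with $n>0$, and
$g(u'L_n,v)=g(u',L_nv)+A_ng(u',v)$. If $u=\bra{r',s}$ and
$\deg v>\Delta_{r,s}$, then $v$ is a sum of vectors $L_{-n}v'$ with $n>0$, and
$g(u,L_{-n}v')=-A_{-n}g(u,v')$.
\end{proof}

\begin{prop}\label{prop:straight}
If $G=\bra u\phi^\pm(z_2)\phi^\pm(z_1)\ket v\ne0$, then
$\lead G=(\xi_1,\xi_2)$ satisfies $\xi_2-\xi_1\ge k$.
\end{prop}
\begin{proof}
By reflection, take the upper sign. Between highest weight vectors, $G$ equals
$\psi=(z_1z_2)^{X_r-\Delta}(z_2-z_1)^{t/2}$; see \cite[Section 2.1]{FJMMT1},
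where $t$ is unrestricted. The operators $\cL_n$ preserve the space of products
$\psi f$ with $f$ a symmetric Laurent polynomial, so $G$ lies in this space.
The lexicographically smallest monomial $z_1^{m_1}z_2^{m_2}$ of $f$ has
$m_1\le m_2$. Hence $n_2-n_1\ge t/2$, which is the assertion.
\end{proof}

\subsection{Integrals with one screening variable}
Let $(\ell,c)$ be $(2,1)$, $(2,2)$ or $(3,2)$. Consider the sequence
$(r_0,\dots,r_\ell)$ with $r_0=r$ whose $c$-th step goes down and whose other
steps go up. We consider only those $c$ for which it is a path, and we write
$G_c(u,v)$ for its matrix elements. Put
\[
a=X_r-\Delta=\frac{(r-1)t-s+1}2,\qquad
Q=\prod_{i=1}^\ell(\zeta-z_i),\qquad Q'=\partial_\zeta Q,
\]
\[
\omega=\zeta^{-2a}\prod_iz_i^a\prod_{i<j}(z_j-z_i)^{t/2}
\prod_{i<c}(\zeta-z_i)^{-t}\prod_{i\ge c}(z_i-\zeta)^{-t}.
\]
The logarithmic derivatives of $\omega$ do not depend on $c$.

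Let $P$ be a rational function whose denominator is a product of linear
factors occurring in $\omega$. We define $I_c(P)=\int\omega P\,d\zeta$ as follows.
Expand the powers of $\zeta-z_i$ in $z_i/\zeta$ for $i<c$, and in $\zeta/z_i$ for
$i>c$. Then integrate term by term, using
\begin{equation}\label{BETA}
\int\zeta^{\beta-1}(z_c-\zeta)^{\gamma-1}d\zeta
=\frac{\Gamma(\beta)\Gamma(\gamma)}{\Gamma(\beta+\gamma)}\,z_c^{\beta+\gamma-1}.
\end{equation}
Modulo $\Z$, the exponents that occur are $\beta\equiv-r_ct$, $\gamma\equiv-t$ and
$\beta+\gamma\equiv-r_{c-1}t$. None of them is an integer, so the constant in
\eqref{BETA} is always finite and non-zero. Up to a fixed non-zero factor,
\eqref{BETA} is the integral over the Pochhammer contour around $0$ and $z_c$.
Therefore the integral is well defined, commutes with $\partial_i$ and with
multiplication by functions of $z$, and vanishes on $\zeta$-derivatives.

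\begin{lem}\label{lem:top}
We have $G_c(\bra{r_\ell,s},\ket{r,s})=C_cI_c(1)$ with a constant $C_c\ne0$.
\end{lem}
\begin{proof}
We first check the classical fact \cite{DF} that $I_c(1)$ is annihilated by
\eqref{BPZ}. Introduce the points $z_0=0$ and $z_{\ell+1}=\zeta$. Up to a constant,
$\omega=\prod_{j<m}(z_m-z_j)^{\gamma_{jm}}$, where $\gamma_{jm}=t\kappa_j\kappa_m/2$ and
$(\kappa_0,\dots,\kappa_{\ell+1})=(2a/t,1,\dots,1,-2)$. For $1\le i\le\ell$ we have
$\gamma_{jm}=2\gamma_{ij}\gamma_{im}/t$, whence
\[
\frac1t\partial_i^2\omega
=\sum_{0\le j\le\ell+1,\ j\ne i}
\Bigl(\frac{h_j}{(z_i-z_j)^2}+\frac1{z_i-z_j}\partial_j\Bigr)\omega,
\qquad h_j=\frac{\gamma_{ij}(\gamma_{ij}+t-1)}t.
\]
Here $h_0=\Delta_{r,s}$, $h_{\ell+1}=1$, and the other $h_j$ equal $\Delta$.
We eliminate $\partial_0$ by translation invariance, and find that \eqref{BPZ} sends
$\omega$ to $\partial_\zeta\bigl(\omega/(z_i-\zeta)-\omega/z_i\bigr)$.
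The integral of this is zero.

By \eqref{BETA}, $I_c(1)$ is $\prod z_i^{\mu_i}$ times a power series in the
$z_i/z_{i+1}$ with non-zero constant term, where
\begin{equation}\label{MU}
\mu_i=a+\frac{(i-1)t}2\ \ (i<c),\quad
\mu_c=1-a-\frac{(c+1)t}2,\quad
\mu_i=a+\frac{(i-3)t}2\ \ (i>c).
\end{equation}
That is, $\mu_i+\Delta=\Delta_{r_i,s}-\Delta_{r_{i-1},s}$ for all $i$. The matrix
element has the same form. Choose $C_c$ so that the constant terms agree.

Suppose that the difference is not zero, and let $\prod z_i^{\mu_i'}$ be its
lexicographically smallest monomial. Then $\mu'\ne\mu$ and $\mu'-\mu\in\Z^\ell$.
The leading term of the $i$-th equation gives
\[
\frac{\mu_i'(\mu_i'+t-1)}t=\Delta_{r,s}+\sum_{j<i}(\mu_j'+\Delta).
\]
Take the first $i$ with $\mu'_i\ne\mu_i$. The right hand side is then
$\Delta_{r_{i-1},s}$, so $\mu_i$ and $\mu_i'$ are the two roots
$X_{r_{i-1}}-\Delta$ and $Y_{r_{i-1}}-\Delta$. This contradicts \eqref{NONINT}.
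\end{proof}

Let $e_1,\dots,e_\ell$ be the elementary symmetric polynomials in $z$, and $e_0=1$. Set
\[
\Lambda=\C[e_1,\dots,e_{\ell-1},e_\ell^{\pm1}],\qquad R=\Lambda[\zeta^{\pm1}].
\]
The following is the key step. The factor $Q$ in its conclusion changes the
exponent $-t$ to $-t+1$.

\begin{prop}\label{prop:shift}
Assume that $\langle u|v\rangle=0$ if $\ell=2$, and that
$\bra u\phi^+(z)\ket v=0$ if $\ell=3$. Then there is $\tilde P\in R$,
independent of $c$, such that
\[
G_c(u,v)=C_cI_c(Q\tilde P).
\]
For $\ell=2$, the following also hold.
\begin{enumerate}
\item[(a)] If $r=1$, one can take $\tilde P\in\zeta^{1-s}\Lambda[\zeta]$.
\item[(b)] If $v=\ket{r,s}$, one can take $\tilde P\in\zeta^{-1}\C[e_1,e_2,\zeta]$.
\end{enumerate}
\end{prop}
\begin{proof}
Define operators $\nabla_n$ by
\begin{equation}\label{NABLA}
\omega\nabla_nP=\cL_n(\omega P)+\partial_\zeta(\zeta^{n+1}\omega P),
\end{equation}
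so that $I_c(\nabla_nP)=\cL_nI_c(P)$. Explicitly,
$\nabla_n=\sum_iz_i^{n+1}\partial_i+\zeta^{n+1}\partial_\zeta+f_n$, where
\begin{align*}
f_n={}&\frac t2\sum_{i<j}\frac{z_j^{n+1}-z_i^{n+1}}{z_j-z_i}
-t\sum_i\frac{\zeta^{n+1}-z_i^{n+1}}{\zeta-z_i}\\
&+\bigl(a+(n+1)\Delta\bigr)\sum_iz_i^n+(n+1-2a)\zeta^n.
\end{align*}
Thus $\nabla_n$ preserves $R$. Put $P=\Pi_{u,v}(\nabla)1$. Lemmas \ref{lem:ward}
and \ref{lem:top} give $G_c(u,v)=C_cI_c(P)$.

Denote by a bar the restriction to $z_1=z_2=\zeta$. Since $2\Delta+1=3t/2$, we
get $\bar f_n=0$ for $\ell=2$, and $\bar f_n=(a+(n+1)\Delta)z_3^n$ for $\ell=3$.
Hence $\overline{\nabla_nP'}=\bar\nabla_n\bar P'$ for all $P'\in R$, where
\[
\bar\nabla_n=
\begin{cases}
\zeta^{n+1}\partial_\zeta&(\ell=2),\\
\zeta^{n+1}\partial_\zeta+z_3^{n+1}\partial_3+(a+(n+1)\Delta)z_3^n&(\ell=3).
\end{cases}
\]
Define $g(u',v')=\langle u'|v'\rangle$ for $\ell=2$, and
$g(u',v')=z_3^{-a}\bra{u'}\phi^+(z_3)\ket{v'}$ for $\ell=3$. This map does not
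involve $\zeta$. It satisfies the hypothesis of Lemma \ref{lem:ward} with
$A_n=\bar\nabla_n$, and it equals $1$ on the highest weight vectors. Therefore
\[
\bar P=\Pi_{u,v}(\bar\nabla)1=g(u,v)=0.
\]

The ring $\C[e_1,\dots,e_\ell,\zeta]$ is freely generated by $Q,Q',\zeta$ if $\ell=2$,
and by $Q,Q',\zeta,e_1$ if $\ell=3$. The restriction kills $Q$ and $Q'$, and keeps
the other generators algebraically independent. So its kernel is the ideal
$(Q,Q')$. Inverting $e_\ell$, and then $\zeta$, we see that the same is true in
$\Lambda[\zeta]$ and in $R$. Write $P=QP_1+Q'P_2$. From
\[
\partial_\zeta(\omega QP_2)
=\omega\bigl(-kQ'P_2+Q\,\zeta^{2a}\partial_\zeta(\zeta^{-2a}P_2)\bigr)
\]
we obtain $I_c(P)=I_c(Q\tilde P)$ with
\begin{equation}\label{PT}
\tilde P=P_1+k^{-1}\zeta^{2a}\partial_\zeta(\zeta^{-2a}P_2).
\end{equation}

In case (b), only the $\nabla_n$ with $n>0$ are used. Then $P$ is a polynomial, we can
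take $P_1,P_2$ to be polynomials, and \eqref{PT} gives the claim.

In case (a) we have $-2a=s-1$. As $e_2=\zeta(e_1-\zeta)+Q$, the element $\zeta$ is
invertible in $\Lambda[\zeta]/(Q^2)$. So we can choose $\eta_n\in\Lambda[\zeta]$ with
$\eta_n-\zeta^{n+1}\in Q^2R$. Define $\nabla'_n$ by \eqref{NABLA}, with $\eta_n$ in
place of $\zeta^{n+1}$. Then $(\nabla_n'-\nabla_n)R\subset QR$, and
$I_c\circ\nabla_n'=\cL_n\circ I_c$. The above argument therefore applies to $\nabla'_n$.
If $\omega P'$ is regular at $\zeta=0$, so is $\omega\nabla_n'P'$. Hence $\nabla_n'$
preserves $\zeta^{1-s}\Lambda[\zeta]$, a space which contains $1$. We can thus take
$P,P_1,P_2$ in this space, and by \eqref{PT} it contains $\tilde P$.
\end{proof}

\subsection{Leading terms}
For $j\in\Z$ set $J_j=C_cI_c(\zeta^{j-1}Q)$. The factor $\zeta^{j-1}Q$ increases
$\mu_c$ in \eqref{MU} by $j-1+c$, and $\mu_i$ with $i>c$ by $1$. The leading
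coefficient stays non-zero. In terms of \eqref{XI} we get
\begin{equation}\label{LEADJ}
\lead J_j=
\begin{cases}
(X_r,\ Y_r+j)&\hbox{if }(\ell,c)=(2,2),\\
(Y_r+j,\ X_r)&\hbox{if }(\ell,c)=(2,1),\\
(X_r,\ Y_r+j,\ X_r+k)&\hbox{if }(\ell,c)=(3,2).
\end{cases}
\end{equation}
Integrating $\partial_\zeta(\omega\zeta^jQ^2)$, we find a recurrence which is the
same for all $c$:
\begin{equation}\label{REC}
\sum_{m=0}^\ell(-1)^m\bigl(j-2a+m(2-t)\bigr)e_{\ell-m}J_{j+m}=0.
\end{equation}
The coefficient of $e_{\ell-1}J_{j+1}$ is $rt-s-j-1\ne0$, and the other terms do not
contain $e_{\ell-1}$. Repeated use of \eqref{REC} therefore removes $e_{\ell-1}$
from any element of $\sum_j\Lambda J_j$.

\begin{prop}\label{prop:cubic}
Suppose that $\bra u\phi^\pm(z)\ket v=0$ and
$G=\bra u\phi^\pm(z_3)\phi^\mp(z_2)\phi^\pm(z_1)\ket v\ne0$. Then
$\lead G=(\xi_1,\xi_2,\xi_3)$ satisfies $\xi_3-\xi_1\ge k$.
\end{prop}
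\begin{proof}
By reflection, take the upper signs. By Proposition \ref{prop:shift} and
\eqref{REC}, $G$ is a finite linear combination of the series $e_1^ie_3^mJ_j$ with
$i\ge0$ and $m,j\in\Z$. We have
\[
\lead(e_1^ie_3^mJ_j)=(X_r+m,\ Y_r+m+j,\ X_r+k+m+i).
\]
These triples are distinct, so $\lead G$ is one of them.
\end{proof}

\begin{prop}\label{prop:turn}
Let $u\in M_{r,s}^*$, $v\in M_{r,s}$ and $\langle u|v\rangle=0$. There is a finite set
$S\subset(X_r+\Z)\times(Y_r+\Z)$ with the following properties. Minima are
lexicographic, and a minimum over the empty set means that the series is zero.
\begin{enumerate}
\item[(i)] If $r\le p-2$, then
$\lead\bra u\phi^-(z_2)\phi^+(z_1)\ket v=\min\{(x,y)\mid(x,y)\in S\}$.
\item[(ii)] If $r\ge2$, then
$\lead\bra u\phi^+(z_2)\phi^-(z_1)\ket v=\min\{(y,x)\mid(x,y)\in S\}$.
\item[(iii)] If $r=1$, then $y-x\ge1-k$ for all $(x,y)\in S$.
\item[(iv)] If $v=\ket{r,s}$, then $y\ge Y_r$ for all $(x,y)\in S$.
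\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{prop:shift} and \eqref{REC}, we have a finite sum
$G_c(u,v)=\sum d_{m,j}e_2^mJ_j$ with constants $d_{m,j}$ independent of $c$. Set
\[
S=\{(X_r+m,\ Y_r+m+j)\mid d_{m,j}\ne0\}.
\]
By \eqref{LEADJ} the series $e_2^mJ_j$ have distinct leading terms. This gives (i) and
(ii), and shows that the $d_{m,j}$ are unique.

To remove $e_1$, we replace $e_1J_j$ by a combination of $J_{j+1}$ and
$(j-1-2a)e_2J_{j-1}$. If $r=1$, we start by (a) from $J_j$ with $j\ge2-s$.
The factor $j-1-2a=j+s-2$ vanishes at $j=2-s$, so this bound is preserved. Hence
$y-x=s-t+j\ge2-t$, which is (iii). If $v=\ket{r,s}$, we start by (b) from terms
$e_1^ie_2^mJ_j$ with $m+j\ge0$. The replacement does not decrease $m+j$, and (iv) follows.
\end{proof}

\section{Monomial bases}

\subsection{A spanning set}
Fix $1\le b\le p-1$, and put $V=\oplus_{r=1}^{p-1}M_{r,s}$. A \emph{monomial} of
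length $L\ge0$ is a sequence $\bn=(n_1,\dots,n_L)$ for which there is a path
$(r_0,\dots,r_L)$ with $r_0=b$ and
$n_i\in\Delta_{r_i,s}-\Delta_{r_{i-1},s}+\Z$. By \eqref{NONINT}, the path is determined by $\bn$.
We write $\ket\bn\in M_{r_L,s}$ for the vector \eqref{MON}. Let $F_L$ be the span
of the vectors $\ket\bn$ of length at most $L$, and let $F_{-1}=0$.

The weights in \eqref{GAP2} are those of \cite{FJMMT2}. With $\{x\}$ denoting the
fractional part, they are
\begin{align*}
&w(r,r\pm1,r\pm2)=\frac t2,\qquad w(1,2,1)=w(p-1,p-2,p-1)=3-\frac{3t}2,\\
&w(r,r+1,r)=2-\frac t2-\{rt\},\quad w(r,r-1,r)=1-\frac t2+\{rt\}\quad(2\le r\le p-2).
\end{align*}
A monomial is \emph{admissible} if it satisfies \eqref{GAP2}, \eqref{GAP3} and
\eqref{INIT}.

These conditions are simpler in the variables \eqref{XI}. Let $x_1,x_2,\dots$ be the
successive $\xi_i$ at the upward steps, and $y_1,y_2,\dots$ those at the downward
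steps. From $X_{r+1}=X_r+t/2$ and $Y_{r+1}=Y_r-t/2$ we get
\begin{equation}\label{ALBE}
x_i=X_b+(i-1)k+\alpha_i,\qquad y_j=Y_b+(j-1)k+\beta_j,\qquad\alpha_i,\beta_j\in\Z.
\end{equation}
A triple $(r_{i-1},r_i,r_{i+1})=(r,r\pm1,r)$ is called a \emph{turn}. It is \emph{inner} if
$2\le r\le p-2$, and \emph{outer} otherwise. At such a turn,
$\xi_{i+1}-\xi_i\in\mp rt+\Z$. Conditions \eqref{GAP2}--\eqref{INIT} now read as follows.
\begin{enumerate}
\item[(A1)] We have $\xi_{i+1}-\xi_i\ge k$ if $\epsilon_i=\epsilon_{i+1}$,
$\xi_{i+1}-\xi_i>0$ at an inner turn, and $\xi_{i+1}-\xi_i\ge1-k$ at an outer turn.
\item[(A2)] We have $\xi_{i+2}-\xi_i\ge k$ if $\epsilon_i=-\epsilon_{i+1}=\epsilon_{i+2}$.
\item[(A3)] We have $x_1\ge X_b$ and $y_1\ge Y_b$, whenever these are defined.
\end{enumerate}
The list is invariant under the reflection $(b,s)\to(p-b,p'-s)$.

\begin{lem}\label{lem:gen}
We have $V=\bigcup_LF_L$.
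\end{lem}
\begin{proof}
We argue as in \cite[Section 3.1]{FJMMT1}. The space $W=\bigcup F_L$ contains
every $\ket{r,s}$, so it suffices to show that it is stable under $L_{-1}$ and
$L_{-2}$. By \eqref{PRIM}, $L_nW\subset W$ holds as soon as $L_n\ket{b,s}\in W$.
By reflection we may assume $b\ge2$. Write
$\phi^+(z)\ket{b-1,s}=z^{X_{b-1}-\Delta}\sum_{n\ge0}v_nz^n$, so that $v_n\in W$ and
$v_0=\ket{b,s}$. With $\rho=(b-1)t-s$, equation \eqref{NULL} gives
\[
(1+\rho)v_1=tL_{-1}v_0,\qquad 2(2+\rho)v_2=t(L_{-1}v_1+L_{-2}v_0).
\]
The first relation implies $L_{-1}W\subset W$. The second then implies $L_{-2}v_0\in W$.
\end{proof}

\begin{prop}\label{prop:span}
The vectors $\ket\bn$, with $\bn$ admissible of length at most $L$, span $F_L$.
\end{prop}
\begin{proof}
Let $u\in M_{r,s}^*$ be homogeneous, and suppose that it vanishes on $F_{L-1}$ but
not on $F_L$. Consider the monomials $\bn$ of length $L$ with
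$\langle u|\bn\rangle\ne0$. Once $n_1,\dots,n_{i-1}$ are given, $n_i$ is bounded
below and lies in a discrete set. So there is a lexicographically smallest such
$\bn$. We show that it is admissible. Since the graded components of $M_{r,s}$ are
finite dimensional, the proposition then follows by induction on $L$.

For $\ell=2,3$ and $1\le i\le L-\ell+1$, put
\[
\bra{u'}=\bra u\phi^{\epsilon_L}_{-n_L}\cdots\phi^{\epsilon_{i+\ell}}_{-n_{i+\ell}},
\qquad\ket v=\ket{(n_1,\dots,n_{i-1})},\qquad
\tau=(i-1)\Bigl(\frac t2-1\Bigr).
\]
As $u$ vanishes on $F_{L-1}$, all matrix elements of $\ell-2$ fields between $u'$ and
$v$ are zero. By the choice of $\bn$, the matrix element of $\ell$ fields along
$(r_{i-1},\dots,r_{i+\ell-1})$ has leading term
$(\xi_i-\tau,\dots,\xi_{i+\ell-1}-\tau)$, and no other path with the same ends gives a
smaller one.

Now (A2) follows from Proposition \ref{prop:cubic}, and the first case of (A1) from
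Proposition \ref{prop:straight}. At an outer turn we use Proposition
\ref{prop:turn} (i), (iii) and the reflection. At an inner turn, both (i) and (ii) of that
proposition apply. The pair $(\xi_i-\tau,\xi_{i+1}-\tau)$ is then the smallest element
of a set which is stable under exchanging the two entries. So $\xi_i\le\xi_{i+1}$,
and equality is excluded by \eqref{NONINT}. This proves (A1).

It remains to prove (A3). By reflection, assume that the first step goes up.
Then $x_1\ge X_b$, because $\ket\bn\ne0$. Suppose that the first downward step is the
$(m+1)$-th. We prove the following statement for $1\le i\le m$.
\begin{enumerate}
\item[$(*_i)$] Let $\bn'$ be a monomial of length $L$ which begins with $n_1,\dots,n_i$,
whose $(i+1)$-th step goes down, and for which $\langle u|\bn'\rangle\ne0$.
Then $\xi'_{i+1}\ge Y_b$.
\end{enumerate}
Form $u'$ and $v$ as above from $\bn'$, with $\ell=2$, and let $S$ be the set given by
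Proposition \ref{prop:turn}. By the minimality of $\bn$, the series
$\bra{u'}\phi^-(z_2)\phi^+(z_1)\ket v$ has no term with first exponent less than
$\xi_i-\tau$. It is homogeneous, so its leading term is
$(x,y)=(\xi_i-\tau,\xi'_{i+1}-\tau)$. Hence $(x,y)\in S$.

If $i=1$, part (iv) gives $y\ge Y_b$, as required. If $i\ge2$, then $r_{i-1}\ge2$.
By part (ii), the series $\bra{u'}\phi^+(z_2)\phi^-(z_1)\ket v$ contains a term with first
exponent $y'\le y$. This term comes from a monomial to which $(*_{i-1})$ applies.
Thus $\xi'_{i+1}=y+\tau\ge y'+\tau\ge Y_b$, and $(*_i)$ is proved.
Applying $(*_m)$ to $\bn'=\bn$, we get $y_1\ge Y_b$.
\end{proof}

\subsection{Pairs of partitions}\label{sec:pairs}
In this subsection $p<p'$, so that $k>0$. Put $\bar p=p'-p$ and fix $1\le r\le p-1$.
Let $h,\sigma,U,D$ be integers with $1\le h\le p-1$, $U,D\ge0$ and $h+U-D=r$.
Denote by $\cB_{h,\sigma}(U,D)$ the set of pairs of integer sequences
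\[
0\le\alpha_1\le\dots\le\alpha_U,\qquad0\le\beta_1\le\dots\le\beta_D
\]
such that
\begin{equation}\label{BURGE}
\beta_{j+h-1}>\alpha_j-\sigma,\qquad\alpha_{j+p-h-1}>\beta_j-(\bar p-\sigma).
\end{equation}
Each inequality is imposed for all $j\ge1$ for which its left hand side is defined.
The right hand side is then defined as well, because $1\le r\le p-1$.

\begin{prop}\label{prop:inj}
The rule \eqref{ALBE} maps the admissible monomials with $U$ upward and $D$ downward
steps injectively into $\cB_{b,s-b}(U,D)$. Moreover,
\begin{equation}\label{DEG}
\deg\ket\bn=\Delta_{r,s}+UD+|\alpha|+|\beta|,
\end{equation}
where $r=b+U-D$, $|\alpha|=\sum\alpha_i$ and $|\beta|=\sum\beta_j$.
\end{prop}
\begin{proof}
We claim that $x_{i+1}-x_i\ge k$. If at most one downward step separates the two upward
steps, this is (A1) or (A2). Otherwise both turns between them are inner, and the claim
follows from (A1). Likewise $y_{j+1}-y_j\ge k$. Together with (A3), this shows that
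$\alpha$ and $\beta$ are non-negative and weakly increasing.

Consider the $(j+b-1)$-th downward step, and let $i$ be the number of upward steps before
it. The step ends at the height $i-j+1\ge1$, so $i\ge j$. The $i$-th upward step is
immediately followed by a downward step, say the $j'$-th, with $j'\le j+b-1$. For
either kind of turn, (A1) gives $y_{j'}-x_i>-k$. Therefore
\[
-k<y_{j+b-1}-x_j=\beta_{j+b-1}-\alpha_j+(s-b)-k.
\]
This is the first inequality of \eqref{BURGE}. The second follows by reflection.

For the injectivity, it suffices to recover the path from $(\alpha,\beta)$. Suppose that
we know its beginning, with $i$ upward and $j$ downward steps. The next step is forced if
the current height is $1$ or $p-1$, or if $i=U$ or $j=D$. In the remaining case, the run
of equally directed steps which starts here ends in an inner turn. By (A1), this run goes up if
$x_{i+1}<y_{j+1}$, and down otherwise.

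Finally, \eqref{XI} and \eqref{ALBE} give
\begin{align*}
\sum_in_i-|\alpha|-|\beta|
&=UX_b+DY_b+k\binom U2+k\binom D2-\Bigl(\frac t2-1\Bigr)\binom{U+D}2\\
&=\frac t4(U-D)^2+\frac{bt-s}2(U-D)+UD.
\end{align*}
The last expression is $\Delta_{r,s}-\Delta_{b,s}+UD$.
\end{proof}

Let $Z_{h,\sigma}(U,D)$ be the sum of $q^{|\alpha|+|\beta|}$ over $\cB_{h,\sigma}(U,D)$.
Write $(q)_n=\prod_{i=1}^n(1-q^i)$, with $1/(q)_n=0$ for $n<0$. For arbitrary integers
$h,\sigma,U,D$ with $h+U-D=r$, define
$\Phi_{h,\sigma}(U,D)=\sum_{\nu\in\Z}(A_\nu-B_\nu)$, where
\begin{equation}\label{PHI}
A_\nu=\frac{q^{p\bar p\nu^2+(\bar pr-p\sigma)\nu}}{(q)_{U+p\nu}(q)_{D-p\nu}},\qquad
B_\nu=\frac{q^{(p\nu+r)(\bar p\nu+\sigma)}}{(q)_{U-r-p\nu}(q)_{D+r+p\nu}}.
\end{equation}
If $1\le h\le p-1$, inspection of the denominators shows that
\begin{equation}\label{SUPP}
\hbox{all terms except $A_0$ vanish unless $U,D\ge1$.}
\end{equation}
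The next formula is of the kind obtained by Burge \cite{B}. We include a proof, since the
range of $\sigma$ is important.

\begin{prop}\label{prop:count}
For $1\le h\le p-1$, $0\le\sigma\le\bar p$ and $U,D\ge0$, we have
$Z_{h,\sigma}(U,D)=\Phi_{h,\sigma}(U,D)$.
\end{prop}
\begin{proof}
If $UD=0$, the conditions \eqref{BURGE} are void, and the assertion follows from
\eqref{SUPP}. Let $U,D\ge1$. Term by term, using $1/(q)_{n-1}=(1-q^n)/(q)_n$, we have
\begin{align}
\Phi_{h,\sigma}(U,D)&=q^U\Phi_{h,\sigma-1}(U,D)+\Phi_{h+1,\sigma}(U-1,D),\label{R1}\\
\Phi_{h,\sigma}(U,D)&=q^D\Phi_{h,\sigma+1}(U,D)+\Phi_{h-1,\sigma}(U,D-1).\label{R2}
\end{align}
Also $\Phi_{0,0}=0$, since in this case $A_\nu=B_\nu$, and $\Phi_{p,\bar p}=0$, since
in this case $A_\nu=B_{\nu-1}$. We set $Z_{0,0}=Z_{p,\bar p}=0$.

We claim that $Z$ satisfies \eqref{R1} if $h\le p-2$ and $\sigma\ge1$, and also if
$(h,\sigma)=(p-1,\bar p)$. Subtracting $1$ from every $\alpha_i$ identifies the pairs
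having $\alpha_1\ge1$ with $\cB_{h,\sigma-1}(U,D)$. Now consider the pairs having $\alpha_1=0$.
If $h\le p-2$ and $\sigma\ge1$, the only inequality of \eqref{BURGE} which can involve
$\alpha_1$ is $\beta_h>-\sigma$, and it always holds. Deleting $\alpha_1$ then identifies
these pairs with $\cB_{h+1,\sigma}(U-1,D)$. If $(h,\sigma)=(p-1,\bar p)$, there are no such
pairs, because \eqref{BURGE} requires $\alpha_1>\beta_1$. This proves the claim.
Exchanging $\alpha$ and $\beta$, we see that $Z$ satisfies \eqref{R2} if $h\ge2$ and
$\sigma\le\bar p-1$, and also if $(h,\sigma)=(1,0)$.

Since $p\ge3$ and $\bar p\ge1$, these cases cover all $(h,\sigma)$ in the proposition.
Use induction on $U+D$, and set $E_\sigma=Z_{h,\sigma}(U,D)-\Phi_{h,\sigma}(U,D)$.
Each of the Laurent series $E_0,\dots,E_{\bar p}$ is a positive power of $q$ times another
one of them. Hence they are all zero.
\end{proof}

\subsection{Comparison with the Virasoro characters}
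The character of $M_{r,s}$ is given by the formula of Rocha-Caridi \cite{RC}:
\begin{equation}\label{CHAR}
\chi_{r,s}(q)=\frac{q^{\Delta_{r,s}}}{(q)_\infty}\sum_{\nu\in\Z}
\bigl(q^{pp'\nu^2+(p'r-ps)\nu}-q^{(p\nu+r)(p'\nu+s)}\bigr).
\end{equation}
The following rearrangement is the one in \cite[Section 3.3]{FJMMT1}.

\begin{lem}\label{lem:char}
For $p<p'$ and $1\le b,r\le p-1$, we have
\[
\chi_{r,s}(q)=q^{\Delta_{r,s}}\sum_{U,D\ge0,\ U-D=r-b}q^{UD}\,\Phi_{b,s-b}(U,D).
\]
\end{lem}
\begin{proof}
By \eqref{SUPP} we may drop the restriction $U,D\ge0$. For a term of \eqref{PHI}, let
$(q)_{U'}(q)_{D'}$ be its denominator. Then $UD-U'D'$ equals $p^2\nu^2+p\nu(r-b)$ for
$A_\nu$, and $(p\nu+r)(p\nu+b)$ for $B_\nu$. Adding these to the exponents in \eqref{PHI}
gives the exponents in \eqref{CHAR}. It remains to apply the Durfee rectangle identity
$\sum_{U'-D'=d}q^{U'D'}/((q)_{U'}(q)_{D'})=1/(q)_\infty$, valid for every $d\in\Z$.
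\end{proof}

We can now state and prove the main result.

\begin{thm}\label{MAIN}
Let $p\ge3$ and $p'\ge2$ be coprime, and let $1\le b\le p-1$, $1\le s\le p'-1$.
\begin{enumerate}
\item[(i)] The vectors $\ket\bn$, with $\bn$ admissible, span $\oplus_{r=1}^{p-1}M_{r,s}$.
\item[(ii)] They form a basis if and only if $0\le s-b\le p'-p$.
\item[(iii)] In that case, those of length at most $L$ form a basis of $F_L$. For
$U,D\ge0$ with $U+D=L$ and $U-D=r-b$, the character of
$(F_L\cap M_{r,s})/(F_{L-1}\cap M_{r,s})$ is
$q^{\Delta_{r,s}+UD}\,\Phi_{b,s-b}(U,D)$.
\end{enumerate}
In particular, for $p<p'$ the choice $b=\min(s,p-1)$ gives a basis of every $M_{r,s}$.
\end{thm}
\begin{proof}
Part (i) follows from Lemma \ref{lem:gen} and Proposition \ref{prop:span}.

Assume $0\le s-b\le p'-p$. Then $p<p'$. By (i), Propositions \ref{prop:inj} and
\ref{prop:count}, and Lemma \ref{lem:char}, we have coefficientwise
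\[
\chi_{r,s}(q)\le\sum_{\bn\ {\rm admissible},\ r_L=r}q^{\deg\ket\bn}
\le\sum_{U,D\ge0,\ U-D=r-b}q^{\Delta_{r,s}+UD}Z_{b,s-b}(U,D)=\chi_{r,s}(q).
\]
So both inequalities are equalities. The first says that we have a basis, and the second
that the map of Proposition \ref{prop:inj} is bijective. With Proposition \ref{prop:span},
this also proves (iii).

Conversely, suppose $b>s$, and consider the path $(b,b-1,\dots,1)$. Its admissible
monomials are given by \eqref{ALBE} with $0\le\beta_1\le\dots\le\beta_{b-1}$, and have degree
$\Delta_{1,s}+|\beta|$. As $b-1\ge s$, those of degree $\Delta_{1,s}+s$ correspond to all
the partitions of $s$. This component of $M_{1,s}$ has smaller dimension, since the Verma module
has a singular vector at level $s$. Hence the vectors are linearly dependent.
The case $s-b>p'-p$, that is $p-b>p'-s$, follows by reflection.
\end{proof}

\begin{cor}
The conjecture of \cite{FJMMT2} is true: for all coprime $3\le p<p'$, the vectors
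\eqref{MON} with $b=s=1$ which satisfy \eqref{GAP2}, \eqref{GAP3} and $n_1\ge\Delta_{2,1}$
form a basis of $\oplus_rM_{r,1}$.
\end{cor}
\begin{proof}
We only need to see that the condition $y_1\ge Y_1$ is redundant. If the first turn follows
the $i$-th step, (A1) gives $y_1>x_i-k\ge X_1-k=Y_1$.
\end{proof}

\begin{rem}\rm
The basis of \cite{FJMMT1} is the case $1<t<2$, $|bt-s|<1$, with the factors numbered in
the opposite order. Indeed, \eqref{RANGE} then holds, since $s-b>bk-1$ and
$p'-p-(s-b)>(p-b)k-1$. As $0<k<1$, condition (A1) makes $(\xi_i)$ strictly increasing.
By \eqref{ALBE} and $|X_b-Y_b|<1$, this implies (A2), and reduces (A3) to the bound on $n_1$.
Even for $1<t<2$, the theorem is new for the other values of $b$ in \eqref{RANGE}.
\end{rem}

\begin{rem}\rm
Outside the range \eqref{RANGE}, and in particular for $p>p'$, we have only a spanning set.
It cannot be made into a basis compatible with $(F_L)$ by changing the gaps. For example, let $b>s$.
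Any system $n_1\ge w_0$, $n_{i+1}-n_i\ge w_i$ on the path $(b,\dots,1)$ defines a set with character
$q^{\Delta_{1,s}+e}/(q)_{b-1}$ for some $e\in\Z$. To span $F_{b-1}\cap M_{1,s}$ we need
$e\le0$, and then there are again too many monomials at level $s$. We do not know a
description of a monomial basis in these cases.
\end{rem}

\end{document}
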